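\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\ov}{\overline}
\newcommand{\Mbar}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\TF}{\operatorname{TF}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremalpha}{Theorem}
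\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A classification of modular compactifications of the universal moduli space of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fava, Pagani and Viviani classified the modular compactifications of the universal Jacobian by V-functions. We extend their classification to every rank, in characteristic zero.

We define V-functions of rank $r$ and prove that each of them gives a stack of torsion-free sheaves with a good moduli space proper over $\Mbar$. Conversely, over the locus of stable curves with no smooth rational component, every non-empty open substack with a proper good moduli space, fine or not, comes from a unique V-function. In rank one no condition on the components is needed. An example shows that in each rank $r\geq 2$ the condition cannot be dropped.
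\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work in characteristic zero. Fix $g,n$ with $2g-2+n>0$, a rank $r\geq 1$ and an integer $\chi$. For a non-empty open substack $S\subseteq \Mbar$, let $\TF_S^{r,\chi}$ be the stack of pairs $(X,E)$, where $X\in S$ and $E$ is a torsion-free sheaf of Euler characteristic $\chi$ with rank $r$ on every component of $X$.

A \textbf{modular compactification} over $S$ is a non-empty open substack $\U\subseteq \TF_S^{r,\chi}$ having a relative good moduli space that is proper over $S$. It is \emph{fine} if all its sheaves are simple. We do not assume that $\U$ is defined by inequalities of any kind. For $r=1$ and $S=\Mbar$ these are the compactified universal Jacobian stacks of \cite{FPV3}.

\subsection*{History}

In rank one, modular compactifications were constructed by Caporaso \cite{Cap}, Kass--Pagani \cite{KP} and Melo \cite{Mel}. The fine ones were classified by Fava, following Pagani--Tommasi \cite{PT} and Viviani \cite{Viv1}. The full classification, in any characteristic, is the main theorem of Fava--Pagani--Viviani \cite[Thm.~A]{FPV3}, which rests on \cite{FPV1,FPV2}. Viviani \cite{Viv2} has since determined which of these compactifications are projective.

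In higher rank, compactifications depending on a polarization go back to Seshadri \cite{Ses}, Simpson \cite{Sim} and Pandharipande \cite{Pan}. On a smooth curve the classification problem was studied by Wei{\ss}mann--Zhang \cite{WZ} and solved by Fernandez Herrero--Wei{\ss}mann--Zhang \cite{FHWZ}: slope semistability is the only possibility. For torus actions on smooth projective varieties the analogous problem was solved by Heinloth--Zhang \cite{HZ}. We know of no earlier classification in rank $r\geq2$ that allows reducible curves.

\subsection*{The results}

Let $X$ be a connected nodal curve with components $X_v$. A \emph{multirank} is a vector $a=(a_v)$ of integers with $0\leq a_v\leq r$, and its complement is $a^c:=(r-a_v)$. We call $a$ \emph{connected} if its support is a non-empty connected subcurve, and \emph{biconnected} if $a$ and $a^c$ are both connected. When $r\geq 2$ their supports may share components.

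\begin{definition}\label{D:V}
A \emph{V-stability} on $X$ is an integer-valued function $\sigma$ on the biconnected multiranks with the following two properties, where $\tau(a):=\chi-\sigma(a^c)$.
\begin{enumerate}
\item The number $\nu(a):=\sigma(a)-\tau(a)$ is $0$ or $1$. If it is $0$, we call $a$ \emph{degenerate}.
\item If $a_1,a_2,a_3$ are biconnected with sum $(r,\dots,r)$, then
\begin{equation}\label{E:tri}
\sum_i\tau(a_i)\leq \chi\leq \sum_i\sigma(a_i),\quad\text{both strictly unless all the $a_i$ are degenerate.}
\end{equation}
\end{enumerate}
A \textbf{V-function} of rank $r$ on $S$ is a choice of a V-stability on each geometric point of $S$, compatible with isomorphisms, field extensions and specializations. It is \emph{general} if no multirank is degenerate. The V-functions form a poset $\Sigma_S^{r,\chi}$ under the pointwise order.
\end{definition}

Equivalently, $\sigma$ is a function on the finite set of stable graphs of $S$ equipped with a biconnected multirank, unchanged when one contracts an edge whose two ends have the same rank. For $r=1$ every such graph contracts to a half-vine graph, and one recovers the V-functions of \cite{FPV3}. Put
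\[
\U(\sigma):=\left\{(X,E)\in \TF_S^{r,\chi}\ :\ \chi(Q)\geq \sigma(\rk Q)\text{ for every quotient $Q$ of $E$ with $\rk Q$ biconnected}\right\}.
\]
Let $\Mbar^+\subseteq \Mbar$ be the open locus of curves with no smooth rational component.

\begin{theoremalpha}\label{T:A}(see Theorem \ref{T:class})
Assume that $r=1$ or that $S\subseteq \Mbar^+$. Then
\[
\Sigma_S^{r,\chi}\longrightarrow\{\text{modular compactifications over }S\},\qquad \sigma\mapsto \U(\sigma),
\]
is an anti-isomorphism of posets. The fine compactifications correspond to the general V-functions.
\end{theoremalpha}

The case $r=1$, $S=\Mbar$ is \cite[Thm.~A]{FPV3} in characteristic zero, and our proof does not use that result. The existence half of Theorem \ref{T:A} needs no assumption on $S$.

\begin{theoremalpha}\label{T:B}(see Theorem \ref{T:exist})
For every $S$ and every $\sigma\in\Sigma_S^{r,\chi}$, the substack $\U(\sigma)$ is open and has a relative good moduli space proper over $S$. Over a smooth curve it is the stack of slope semistable bundles.
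\end{theoremalpha}

One would like Theorem \ref{T:A} to hold over all of $\Mbar$ in every rank. This is false.

\begin{theoremalpha}\label{T:C}(see Section \ref{S:rat})
Let $r\geq 2$, $\gcd(r,\chi)=1$, $g\geq 11$ and $n\geq 6$. There is a fine modular compactification over $\Mbar$ that is not of the form $\U(\sigma)$.
\end{theoremalpha}

We outline the proof of Theorem \ref{T:A}. Given $\U$, let $\tau(a)$ be the largest Euler characteristic of a subsheaf of multirank $a$ of a sheaf in $\U$. The main point is that $\tau(a)+\tau(a^c)\in\{\chi-1,\chi\}$. In rank one this reduces to vine curves. In higher rank no node where $a$ jumps can be smoothed, so arbitrarily complicated graphs remain.

We attach to $\U$ and $a$ a periodic cubical complex, and show that it tiles a vector space, as the complexes of Oda--Seshadri \cite{OS} do in rank one. Positive genus is used only here. If the limit in $\U$ of a general family singled out an unexpected subbundle, its determinant would give a non-constant map from a unirational variety to a Jacobian. A continuity argument in the edge lengths then gives the relation between $\tau(a)$ and $\tau(a^c)$. This last step is in the spirit of the Bohne--Dress theorem on zonotopal tilings; see \cite{Cre} for related combinatorics in rank one.

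\subsection*{Open questions}
\begin{enumerate}
\item For $r\geq2$, which finer data classify the extensions from $\Mbar^+$ to $\Mbar$? Theorem \ref{T:C} shows that multiranks and Euler characteristics are not enough.
\item Does Theorem \ref{T:A} hold in positive characteristic, with adequate moduli spaces?
\end{enumerate}

\subsection*{Outline of the paper}
Section \ref{S:mod} collects facts on limits and deformations of sheaves. Theorem \ref{T:B} is proved in Section \ref{S:exist}. The cubical complex is built in Section \ref{S:cube} and used in Section \ref{S:class} to prove Theorem \ref{T:A}. Section \ref{S:rat} contains the example of Theorem \ref{T:C}.

\section*{Notation}

Geometric points are taken over uncountable algebraically closed fields $k$. We write $r$ also for the constant multirank, and $\TF$ for $\TF_S^{r,\chi}$. A coherent sheaf is \emph{pure} if it has no non-zero subsheaf of finite length, and $\rk F$ is its vector of generic ranks.

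The \emph{components} of a multirank are its restrictions to the connected components of its support. A pure sheaf splits accordingly as the direct sum of its \emph{components}. Since $X$ is connected,
\[
\text{if $b$ is connected, then every component of $b^c$ is biconnected.}
\]
A specialization $X\rightsquigarrow X'$ carries multiranks on $X$ to multiranks on $X'$, compatibly with sums, components and flat limits.

We write $R$ for a discrete valuation ring with uniformizer $t$ and fraction field $K$. Given a family $\X/R$ of nodal curves, a \emph{model} of a sheaf of $\TF$ on $\X_K$ is a flat extension $\E$ whose special fiber $\ov\E$ is pure. Giving a model amounts to giving a lattice at each generic point of the special fiber. In particular, an intersection of two models is a model.

\section{Limits and deformations of sheaves}\label{S:mod}

This section recalls the valuative criteria for good moduli spaces and draws their first consequences.

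Let $\U\subseteq\TF$ be open. A \emph{$\U$-model} is a model with special fiber in $\U$. A filtration of a sheaf is \emph{null} if its associated graded sheaf lies in $\U$, and a subsheaf $F\subseteq E$ is \emph{null} if $F\oplus E/F\in\U$. A sheaf specializes to each of its graded sheaves. Hence a sheaf with a null filtration lies in $\U$, and the steps of a null filtration are null and saturated.

For two models $\E,\E'$ of the same sheaf put
\[
\E_j:=\E\cap t^j\E',\qquad \Gr(\E,\E'):=\bigoplus_j \E_j/(\E_{j+1}+t\E_{j-1}).
\]
This is the graded sheaf of the filtration of $\ov\E$ by the images of the $\E_j$. It is also the graded sheaf of a filtration of $\ov{\E'}$, with the pieces in the opposite order.

\begin{fact}\label{F:AHLH}(\cite[Thm.~A and Appendix A]{AHLH})
An open substack $\U\subseteq \TF$ has a relative good moduli space proper over $S$ if and only if it is of finite type and the following conditions hold.
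\begin{enumerate}[(V1)]
\item Every $K$-point of $\U$ over an $R$-point of $S$ has a $\U$-model, after a finite extension of $K$.
\item On a $\U$-model, the flat limit of a null filtration of the generic fiber is null.
\item For two $\U$-models of the same sheaf, $\Gr(\E,\E')\in\U$.
\end{enumerate}
\end{fact}

Conditions (V2) and (V3) are $\Theta$-reductivity and S-completeness, and together they give a separated good moduli space. It then suffices to check (V1) for $K$-points of a dense open substack.

\begin{lemma}\label{L:null}
Let $\U$ be a modular compactification.
\begin{enumerate}[(i)]
\item Sums and intersections of null subsheaves are null.
\item Let $R=k[[t]]$ and let $\G$ be a model with generic fiber in $\U$. There is a smallest $\U$-model containing $\G$, called the \emph{hull} of $\G$.
\item A $\U$-model $\E\supseteq\G$ is the hull if and only if the image of $\ov\G\to\ov\E$ lies in no proper null subsheaf. This condition is open in families.
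\end{enumerate}
\end{lemma}

\begin{proof}
Part (i): let $F_1,F_2\subseteq E$ be null. Along the degeneration of $E$ to $F_1\oplus E/F_1$, the limit of $F_2$ is $(F_1\cap F_2)\oplus (F_1+F_2)/F_1$. By (V2), the filtration $F_1\cap F_2\subseteq F_1\subseteq F_1+F_2\subseteq E$ is null.

Part (ii): the special fiber of $\E\cap\E'$ has a filtration with graded sheaf $\Gr(\E,\E')$, so $\U$-models are closed under intersection. By (V1) there is a $\U$-model over some $k[[s]]$ with $s^m=t$. Intersecting its conjugates gives a $\mu_m$-invariant one, say $\E'$. The special fiber of $(\E')^{\mu_m}$ is filtered by the images of the $(s^j\E')^{\mu_m}$, with graded sheaf $\ov{\E'}$. So there is a $\U$-model over $R$, and after multiplication by a power of $t$ it contains $\G$. Chains of models between two given ones are finite, and the claim follows.

Part (iii): the preimage in $\E$ of a null subsheaf $F\subseteq\ov\E$ is a $\U$-model, since its special fiber is an extension of $F$ by $\ov\E/F$. Conversely, the image in $\ov\E$ of a smaller $\U$-model is null by (V3). Finally, by (V2) the null subsheaves form an open and closed subset of the relative Quot scheme, and they have finitely many Hilbert polynomials. This gives the openness.
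\end{proof}

Call a saturated pair $F\subseteq E$ \emph{nested} if $E$ is locally free and, at each node, the subbundles generated by $F$ on the two branches have fibers contained one in the other.

\begin{lemma}\label{L:def}
Let $E\in\TF$ be a sheaf on $X$ and let $F\subseteq E$ be saturated.
\begin{enumerate}[(i)]
\item The pair $F\subseteq E$ is a specialization of a saturated pair on $X$ with $E$ locally free.
\item Let $E$ be locally free, and let $\X/R$ be a deformation of $X$ that smooths only nodes where $\rk F$ agrees on the two branches. After an extension of $R$, the pair extends flatly to $\X$ with nested generic fiber.
\end{enumerate}
In particular, $\TF$ is irreducible.
\end{lemma}

\begin{proof}
On a smooth affine curve, deformations of a bundle with a subbundle exist and are trivial. By formal patching and Grothendieck's existence theorem, it is enough to work over the complete local ring $\cO=k[[z,z']]/(zz')$ of a node.

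There $E=E_1\times_V E_2$, where $E_i$ is free on the $i$-th branch and surjects onto a vector space $V$. Also $F=E\cap(F_1\oplus F_2)$ for subbundles $F_i\subseteq E_i$. Choose a basis of $V$ adapted to the images of $F_1$ and $F_2$. Lift it to each $E_i$, and complete it by vectors mapping to zero to a basis adapted to $F_i$. This splits the pair into summands in which $E$ is $\cO$ or $k[[z]]\oplus k[[z']]$. A summand of the second kind deforms to $\cO$ as a non-split extension in either direction, and one of the two directions preserves its part of $F$. This proves (i).

If $E$ is free, then $F$ is a direct sum of ideals $0$, $\cO$, $(z)$, $(z')$. Match as many summands $(z)$ as possible with summands $(z')$. At a node that is smoothed, none is left over. After extending $R$, the family has equation $zz'=tb$ with $b\in tR$. Deform the quotient $\cO/(z)\oplus\cO/(z')$ of each matched pair to the cokernel of
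$\left(\begin{smallmatrix} z&b\\ t&z'\end{smallmatrix}\right)$.
This is a matrix factorization of $zz'-tb$, so the cokernel is flat, and it is invertible on the generic fiber. This proves (ii).

Taking $F=0$, every sheaf deforms to a bundle on a smooth curve. These bundles form an irreducible stack.
\end{proof}

It follows that a modular compactification is dense in $\TF$. Its image in $S$ is closed, so it meets every geometric fiber over $S$.

\section{V-compactifications}\label{S:exist}

In this section we prove Theorem \ref{T:B}. We fix a V-stability $\sigma$ on $X$, and call a sheaf of $\TF$ \emph{semistable} if it satisfies the inequalities defining $\U(\sigma)$.

\begin{lemma}\label{L:part}
Property \eqref{E:tri} holds for every decomposition $r=a_1+\dots+a_m$ into biconnected multiranks. If $X$ is irreducible, then $\sigma(a)=\lceil a\chi/r\rceil$ and $\tau(a)=\lfloor a\chi/r\rfloor$.
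\end{lemma}

\begin{proof}
We may assume $m\geq4$. Join $i$ to $j$ when the supports of $a_i$ and $a_j$ meet. The resulting graph is $2$-connected with at least four vertices, so it has an edge whose two ends can be removed without disconnecting it. Say this edge joins $1$ and $2$, so that $a:=a_1+a_2$ is biconnected.

By \eqref{E:tri} for $a_1,a_2,a^c$ we have $\sigma(a_1)+\sigma(a_2)\geq\tau(a)$, strictly unless $a_1,a_2,a$ are degenerate. Hence $\sigma(a_1)+\sigma(a_2)\geq\sigma(a)$, and if $a$ is degenerate then equality forces $a_1,a_2$ to be degenerate. The assertion about $\sigma$ follows by induction on $m$. The assertion about $\tau$ follows because $-\tau$ is a V-stability of characteristic $-\chi$.

Let $X$ be irreducible, put $\mu=\chi/r$, and argue by induction on $a$. Write $r=qa+l$ with $0\leq l<a$. Then
\[
q\tau(a)+\lfloor l\mu\rfloor\leq\chi\leq q\sigma(a)+\lceil l\mu\rceil .
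\]
Either both are equalities and $\tau(a)=\sigma(a)=a\mu$, or both are strict and $\tau(a)<a\mu<\sigma(a)$.
\end{proof}

For a connected multirank $b$, let $c_j$ be the components of $b^c$ and put
\[
\nu(b):=\max_j\nu(c_j),\qquad \tau(b):=\chi-\sum_j\tau(c_j)-\nu(b),\qquad \rho(b):=\chi-\sum_j\sigma(c_j),
\]
with $\nu(r):=0$. This extends the earlier definitions of $\nu$ and $\tau$. We have $\rho(b)\leq\tau(b)$, with equality if $b$ is biconnected or $b=r$.

\begin{lemma}\label{L:add}
Let $b_1$, $b_2$ and $b=b_1+b_2$ be connected multiranks. Then
\[
\tau(b)\geq\tau(b_1)+\tau(b_2),\qquad \rho(b)\leq\rho(b_1)+\rho(b_2)+1 .
\]
If $b_1$ is biconnected and degenerate, then $\rho(b)\leq\rho(b_1)+\rho(b_2)$.
\end{lemma}

\begin{proof}
Let $\hat b_i$ be the sum of $b_i$ and of the components of $b^c$ whose support meets only that of $b_i$. Let $Z$ be the set of remaining components of $b^c$. The components of $b_i^c$ are $\hat b_i^{\,c}$ and those that were added to $b_i$. Hence $r=\hat b_1+\hat b_2+\sum_{c\in Z}c$ is a decomposition into biconnected multiranks. Let $\Delta_\tau,\Delta_\sigma\geq0$ be the gaps in its two inequalities \eqref{E:tri}. From the definitions,
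\begin{align*}
\tau(b)-\tau(b_1)-\tau(b_2)&=\Delta_\tau+\sum_{i=1,2}\big(\nu(b_i)-\nu(\hat b_i)\big)-\nu(b),\\
\rho(b_1)+\rho(b_2)-\rho(b)&=\Delta_\sigma-\nu(\hat b_1)-\nu(\hat b_2).
\end{align*}
We have $\nu(b_i)\geq\nu(\hat b_i)$. If $\nu(b)=1$ and $\Delta_\tau=0$, then the $\hat b_i$ and the members of $Z$ are degenerate, so $\nu(b_i)-\nu(\hat b_i)=1$ for some $i$. This gives the first inequality. The other two follow from $\Delta_\sigma\geq\max_i\nu(\hat b_i)$.
\end{proof}

Thus $\tau$ is superadditive and $\rho+1$ is subadditive. The same holds for any number of connected summands with connected sum, since they can be ordered so that all partial sums are connected.

Let $\F$ be the class of pure sheaves of multirank at most $r$ all of whose subsheaves $G$ of connected multirank satisfy $\chi(G)\leq\tau(\rk G)$. It is closed under subsheaves. By superadditivity it is closed under extensions of multirank at most $r$.

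\begin{lemma}\label{L:F}
Let $E,E'\in\TF$ be sheaves on $X$.
\begin{enumerate}[(i)]
\item $E$ is semistable if and only if $E\in\F$.
\item Let $E$ be semistable, and let $F\subseteq E$ have degenerate biconnected multirank with $\chi(F)=\tau(\rk F)$. Then $F\oplus E/F$ is semistable.
\item Let $E$ be semistable, and let $Q$ be a quotient of connected multirank $b$ with $\chi(Q)\leq\tau(b)$. Then $Q\in\F$, $\nu(b)=0$ and $\chi(Q)=\rho(b)$.
\item If $E$ and $E'$ are semistable, the cokernel of any map $E\to E'$ lies in $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i): let $E$ be semistable and let $G\subseteq E$ have connected multirank. The components of the largest pure quotient of $E/G$ have biconnected multiranks, so
\begin{equation}\label{E:rho}
\chi(G)\leq\rho(\rk G)\leq\tau(\rk G).
\end{equation}
The converse is clear.

Part (ii): $F$ is saturated because $\chi(F)$ is maximal. Let $G\subseteq E/F$ have connected multirank. If the supports of $F$ and $G$ are disjoint, then $G$ lifts to $E$. Otherwise, \eqref{E:rho} for the preimage of $G$ and the last part of Lemma \ref{L:add} give $\chi(G)\leq\rho(\rk G)$. So $E/F\in\F$, and we conclude by (i).

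Part (iii): let $F_j$ be the components of the kernel, of multiranks $c_j$. Then $\sum\chi(F_j)\geq\sum\tau(c_j)+\nu(b)$. So $\nu(b)=0$ and $\chi(F_j)=\tau(c_j)$ for all $j$. Applying (ii) to the $F_j$ in turn shows that $Q\oplus\bigoplus F_j$ is semistable.

Part (iv): let $I$ be a component of the image, of multirank $b$, and let $c_j$ be the components of $b^c$. By (iii), the $c_j$ are degenerate and $\chi(E'/I)=\sum\sigma(c_j)$. Semistability of $E'$ forces $E'/I$ to be pure, with components of Euler characteristic $\sigma(c_j)=\tau(c_j)$. These lie in $\F$ by (iii). Now replace $E'$ by $I\oplus E'/I$ and continue with the next component of the image.
\end{proof}

\begin{theorem}\label{T:exist}
For every $\sigma\in\Sigma^{r,\chi}_S$, the substack $\U(\sigma)$ is open and has a relative good moduli space proper over $S$. Over smooth curves it consists of the slope semistable bundles.
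\end{theorem}

\begin{proof}
The last assertion is Lemma \ref{L:part}. On a relative Quot scheme, the quotients $Q$ of biconnected multirank with $\chi(Q)<\sigma(\rk Q)$ form an open and closed subset. Locally on the base they have finitely many Hilbert polynomials. So $\U(\sigma)$ is open. As $\sigma$ takes finitely many values, \eqref{E:rho} bounds the Euler characteristics of all subsheaves, so $\U(\sigma)$ is of finite type. We now check the conditions of Fact \ref{F:AHLH}.

\smallskip
\underline{Condition (V2).} Let $Q$ be the quotient of the generic fiber by a step of a null filtration, so that $Q\in\F$. After extending $R$, its components are defined over $K$. Their flat limits have disjoint supports and lie in $\F$ by Lemma \ref{L:F}(iii). So the limit of $Q$ lies in $\F$. Each graded piece of the limit filtration is a subsheaf of such a limit, hence lies in $\F$.

\smallskip
\underline{Condition (V3).} The sheaf $\ov{\E_j}$ embeds in $\ov\E\oplus\ov{\E'}$, so it is an extension of two members of $\F$ and is semistable. The $j$-th summand of $\Gr(\E,\E')$ embeds in the cokernel of a map $\ov{\E_{j-1}}\to\ov{\E'}$. It lies in $\F$ by Lemma \ref{L:F}(iv).

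\smallskip
\underline{Condition (V1).} We adapt Langton's algorithm \cite{Lan}, using a torsion class in place of the Harder--Narasimhan filtration. By Lemma \ref{L:def} we may assume that $\X_K$ is smooth. We may also assume that the residue field of $R$ is algebraically closed, since arbitrary extensions of $R$ are allowed when checking universal closedness.

On the special fiber, let $\T$ be the class of pure sheaves of multirank at most $r$ with no non-zero quotient in $\F$. It is closed under pure quotients. A non-zero $T\in\T$ has a saturated subsheaf $G$ of connected multirank with $\chi(G)\geq\rho(\rk G)+1$, so $T$ is filtered by such sheaves. Hence $\chi$ is bounded below on $\T$, and subadditivity gives
\begin{equation}\label{E:T}
\chi(T)>\rho(\rk T)\quad\text{for $T\in\T$ of connected multirank.}
\end{equation}

Start from any model $\G_0$ of a semistable bundle. Let $T_i\subseteq\ov{\G_i}$ be the smallest subsheaf with quotient in $\F$, so that $T_i\in\T$. Let $\G_{i+1}\subseteq \G_i$ be its preimage. If some $T_i$ vanishes we are done, so suppose that none does.

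The map $\ov{\G_{i+1}}\to\ov{\G_i}$ has image $T_i$ and kernel in $\F$. It therefore sends non-zero subsheaves in $\T$ to non-zero subsheaves in $\T$. So the images of $\ov{\G_j}\to\ov{\G_i}$, for $j>i$, form a decreasing sequence of non-zero members of $\T$. As $\chi$ is bounded below on $\T$, this sequence stabilizes at some $T_i^\infty\neq0$. The maps $T^\infty_{i+1}\to T^\infty_i$ are surjective, hence bijective for large $i$. Passing to a subsequence, we may assume that they are all bijective and that $\ov{\G_{i+1}}\to\ov{\G_i}$ has image $T_i^\infty$. Then $T_1^\infty$ is a direct summand of $\ov{\G_1}$.

Put $Q_m:=\G_1/(\G_{m+1}+t^m\G_1)$. Consider a generic point of the special fiber, and let $l$ be the rank of $T_1^\infty$ there. The minors of size $l+1$ of each inclusion $\G_{i+1}\subseteq\G_i$ are divisible by $t$. So those of $\G_{m+1}\subseteq\G_1$ are divisible by $t^m$, while the reduction of this inclusion has rank $l$. Thus $Q_m$ is generically flat over $R/t^m$. The surjections $Q_m/tQ_m\to t^iQ_m/t^{i+1}Q_m$, for $i<m$, are then generically injective with pure source. They are therefore bijective, and $Q_m$ is flat over $R/t^m$.

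Since this holds for all $m$, the point $T_1^\infty$ of the Quot scheme lies in the closure of the generic fiber. So $\rk T_1^\infty$ is constant, and semistability of the generic fiber gives $\chi(T_1^\infty)\leq\rho(\rk T_1^\infty)$. This contradicts \eqref{E:T}.
\end{proof}

\section{The cubical complex of a compactification}\label{S:cube}

Throughout this section, $\U$ is a modular compactification over $S$. We fix a curve $X\in S$ with smooth components, all of positive genus unless $r=1$, and a biconnected multirank $a$ on $X$.

\subsection{Test sheaves}

We define a graph $H=(\sV,\sE)$. It has a vertex $v_A$ for each $v$ with $a_v>0$, and a vertex $v_B$ for each $v$ with $a_v<r$. We write $\sV=A\sqcup B$ accordingly. There are two kinds of edges.
\begin{itemize}
\item Over a node joining $X_v$ to $X_{v'}$, with $a_v\geq a_{v'}$, there are $r$ \emph{nodal} edges. Of these, $a_{v'}$ join $v_A$ to $v'_A$, $r-a_v$ join $v_B$ to $v'_B$, and $a_v-a_{v'}$ join $v_A$ to $v'_B$.
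\item If $0<a_v<r$, one \emph{vertical} edge joins $v_A$ to $v_B$.
\end{itemize}
Since $a$ is biconnected, $A$ and $B$ span connected subgraphs. The edges between $A$ and $B$ are the \emph{cut} edges. We orient them from $A$ to $B$, and orient the other edges arbitrarily. For $w\in\RR^\sV$ put $\delta w_h:=w_{\mathrm{tail}(h)}-w_{\mathrm{head}(h)}$.

Fix a formal coordinate on each branch of each node, and a smooth point $q_v$ of $X$ on each $X_v$. A \emph{datum} $\Xi$ consists of:
\begin{itemize}
\item vector bundles $A_v$ and $B_v$ on $X_v$, of ranks $a_v$ and $r-a_v$;
\item formal frames of $A_v$ and $B_v$ at each node, indexed by the edges over that node at $v_A$ and $v_B$;
\item maps $\xi_v\colon B_v\to A_v$ and $\xi'_v\colon A_v\to B_v$ over the punctured formal disc at $q_v$.
\end{itemize}
The degrees of the bundles are fixed once and for all, so that the sum of their Euler characteristics is $\chi$ plus the number of nodal edges.

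A \emph{state} $\epsilon$ assigns one of the symbols $1,0,*,\circ$ to each vertical edge. Let $G_v$ be the bundle $A_v\oplus B_v$ reglued at $q_v$ by
\[
1+\xi_v,\qquad 1+\xi'_v,\qquad (1+\xi_v)(1+\xi'_v),\qquad 1,
\]
respectively. In state $1$ the bundle $G_v$ is an extension with subbundle $A_v$. Every such extension with adapted frames arises in this way, up to any finite order in the frames, because $X_v\setminus q_v$ is affine. The same holds in state $0$, with $B_v$ as the subbundle.

For $x\in\RR^\sE$, the \emph{test sheaf} $G_\Xi(x,\epsilon)$ consists of the rational sections of $\bigoplus G_v$ that are regular away from the nodes and satisfy the following condition for each nodal edge $h$. Let $f\in k((z))$ and $f'\in k((z'))$ be the coordinates along the frame vectors at the tail and at the head of $h$. Then
\[
\ord f\geq -x_h,\qquad \ord f'\geq x_h,
\]
and, if $x_h\in\ZZ$, the coefficient of $z^{-x_h}$ in $f$ equals that of $z'^{\,x_h}$ in $f'$. Test sheaves belong to $\TF$. We call $(x,\epsilon)$ \emph{admitted} if $G_\Xi(x,\epsilon)\in\U$ for some $\Xi$. The following properties are read off from the definition.

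\begin{enumerate}[(G1)]
\item A test sheaf depends on finitely many Taylor coefficients of $\Xi$, and any two data lie in an irreducible family. So finitely many non-empty open conditions hold simultaneously for general $\Xi$.
\item Scaling $\xi_v$ or $\xi'_v$ specializes the state $*$ to $0$ or $1$, and these to $\circ$. Scaling a frame vector specializes an integral coordinate $x_h$ to $x_h\pm\frac12$.
\item Adding to $x$ an integral vector supported on the nodal edges amounts to modifying the bundles of $\Xi$ along the frames. If the vector is a cycle, the degrees do not change.
\item Call $W\subseteq\sV$ \emph{closed} for $\epsilon$ if the state is $1$ or $\circ$ whenever $W\cap\{v_A,v_B\}=\{v_A\}$, and $0$ or $\circ$ whenever $W\cap\{v_A,v_B\}=\{v_B\}$. Such a $W$ defines a saturated subsheaf ${}_WG$ of $G=G_\Xi(x,\epsilon)$, and
\begin{equation}\label{E:chi}
\chi({}_WG)=c_W+\sum_h\lceil \pm x_h\rceil .
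\end{equation}
Here $h$ runs over the nodal edges with exactly one end in $W$, and the sign is $+$ when that end is the tail. The constant $c_W$ depends only on $W$, and $\chi-c_W-c_{\sV\setminus W}$ is the number of these edges.
\end{enumerate}

\begin{definition}
A \emph{state of} $x\in\RR^\sE$ is a state $\epsilon$ with values in $\{0,1\}$ such that $|\epsilon_h-x_h|<1$ for all vertical $h$. Let $\C$ be the set of $x\in\RR^\sE$ with vertical coordinates in $[0,1]$ such that $(x,\epsilon)$ is admitted for every state $\epsilon$ of $x$.
\end{definition}

By (G2), $\C$ is a union of closed cells of the unit cubical subdivision of $\RR^\sE$. By (G3), it is invariant under integral cycles supported on the nodal edges.

\begin{theorem}\label{T:tile}
\noindent
\begin{enumerate}[(T1)]
\item Let $x,x'\in\C$, $w\in\RR^\sV$ and $J:=\{h:\delta w_h\neq0\}$. Assume that $x'_h-x_h=\delta w_h$ for nodal $h$, and that $(x'_h-x_h)\,\delta w_h>0$ for vertical $h\in J$. Then, for each $h\in J$, the numbers $x_h,x'_h$ lie in an interval $I_h=[n_h,n_h+1]$ with $n_h\in\ZZ$. Every $u\in\C$ near $x$ has $u_h\in I_h$ for $h\in J$, and stays in $\C$ when these coordinates are moved within the $I_h$.

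Moreover, if $w=-1_A$, then ${}_AG_\Xi(x,1)$ is null whenever $G_\Xi(x,1)\in\U$.
\item Let $y$ range over a bounded subset of $\RR^\sE$, and $D$ over a compact set of positive diagonal matrices. Then the vectors $\delta w$ with $y+D\delta w\in\C$ form a bounded set.
\item $\C+\im\delta=\RR^\sE$.
\item If the nodal edges connect $H$, then some point of $\C$ has all its vertical coordinates in $(0,1)$.
\end{enumerate}
\end{theorem}

The rest of this section proves Theorem \ref{T:tile}.

\subsection{Separation}

Let $R=k[[t]]$ and $M\geq1$. Let $\X/R$ be the smoothing of $X$ that is formally constant away from the nodes and has equation $zz'=t^M$ at each node. At a node, let $L(m,m')$ be the module of functions, regular after inverting $t$, with valuation at least $m$ along the $z$-branch and at least $m'$ along the $z'$-branch. It has the topological $R$-basis $t^{\max(m,\,m'-jM)}z^j$, $j\in\ZZ$. Hence its reduction, normalized by $t^m$ and $t^{m'}$ on the two branches, is the local module of a test sheaf with $x_h=(m-m')/M$.

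Take bundles $\G_v$ on $X_v\times\operatorname{Spec}R$ with formal frames at the nodes, and a vector $x$ with nodal coordinates in $\frac1M\ZZ$. Patch the $\G_v$ with the modules $\bigoplus_h L(Mx_h,0)$, identifying the frame vectors with $t^{Mx_h}$ and $1$. This gives a model $\G$ on $\X$, whose special fiber is built from the $\ov{\G_v}$ and $x$ as above. Multiplying the frame vectors at each vertex $i$ by $t^{Mw_i}$ replaces $x$ by $x+\delta w$.

\begin{proof}[Proof of (T1)]
Only the cells of $x,x'$ and the ordering of the values of $w$ matter, so we may assume that $Mx$ and $Mw$ are integral. At a vertical edge $h$, let $(\epsilon_h,\epsilon'_h)$ be $(0,1)$, $(1,0)$ or $(*,*)$ according as $\delta w_h$ is positive, negative or zero. For general $\Xi$, both $G:=G_\Xi(x,\epsilon)$ and $G':=G_\Xi(x',\epsilon')$ lie in $\U$.

Let $\G_v$ be $(A_v\oplus B_v)\otimes R$ reglued by $(1+t^i\xi_v)(1+t^j\xi'_v)$, where $\min(i,j)=0$ and $i-j=M\delta w_h$ for the vertical edge $h$ at $v$. The resulting model $\G$ has special fiber $G$. Rescaling the summands by the powers $t^{Mw}$ exchanges $i$ and $j$, and gives a second model $\G'$ with special fiber $G'$.

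By (V3), the filtration of $G$ by the ${}_WG$, for $W=\{w\leq c\}$, is null. The opposite filtration of $G'$ has the same graded pieces, so $\chi({}_WG)+\chi({}_{\sV\setminus W}G')=\chi$. By \eqref{E:chi} this says that
\[
\sum_h\big(\lceil\max(x_h,x'_h)\rceil-\lfloor\min(x_h,x'_h)\rfloor-1\big)=0,
\]
summed over the nodal edges with exactly one end in $W$. No term is negative, so all vanish. This gives the intervals $I_h$ for nodal $h\in J$. For vertical $h$ take $I_h=[0,1]$.

Let $u\in\C$ be near $x$. Let $\epsilon''$ be any state of $u$ that agrees with $\epsilon$ on $J$. For general $\Xi$, the sheaf $G_\Xi(u,\epsilon'')$ lies in $\U$, and by (G2) it is a limit of test sheaves of type $(x,\epsilon)$. By (V2) the limit filtration is null, hence saturated. So the numbers \eqref{E:chi} are the same for $u$ as for $x$, which means that $u_h\in I_h$ for $h\in J$. The graded sheaf lies in $\U$. It is the test sheaf obtained by moving the nodal coordinates in $J$ to the interior of $I_h$ and giving the vertical edges in $J$ the state $\circ$. By (G2), the point $u$ can be moved as claimed.

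The last assertion has been proved for general $\Xi$. It follows for every $\Xi$ from (V2).
\end{proof}

\begin{proof}[Proof of (T2)]
The vertical coordinates of $\delta w$ are bounded. After a bounded change of $y$, we may therefore assume that $w$ is a function on the components of $X$. Then each set $\{w\geq c\}$ is closed for all states. Since $\U$ is of finite type, \eqref{E:chi} is bounded above. This bounds $\sum D_h|\delta w_h|$, summed over the edges with exactly one end in the set.
\end{proof}

\subsection{Limits of general families}

The next result is the only place where the genus of the components matters.

\begin{proposition}\label{P:gen}
Let $y$ have nodal coordinates in $\frac1M\ZZ$. There is $w\in\ZZ^\sV$ such that $\C$ contains the point with nodal coordinates $y_h+\delta w_h/M$ and vertical coordinates $1+\delta w_h$.
\end{proposition}

\begin{proof}
Let $I$ be a set of components with $0<a_v<r$. An \emph{$I$-arc} is a collection of framed bundles $\G_v$ as above, together with a subbundle $A_v\subseteq\ov{\G_v}$ for each $v\in I$. We require $A_v$ to be spanned at the nodes by the frame vectors at $v_A$, and all degrees to be the prescribed ones. An arc and the vector $y$ define a model $\G$.

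Let $\T_N^I$ be the stack of $I$-arcs modulo $t^N$, with frames modulo $z^N$. It is smooth and irreducible, and the truncation maps are smooth and surjective. For given $m$ and large $N$, the sheaf $\G/t^m\G$ depends only on the truncation in $\T_N^I$. Consider the map that records $\det\ov{\G_v}$ for all $v$ and $\det A_v$ for $v\in I$. Its fibers are irreducible and unirational. Indeed, bundles with fixed determinant are parametrized by affine spaces of extensions, and extension classes, frames and liftings are parametrized by open subsets of affine bundles.

\smallskip
\underline{Step I:} For large $N$, there is a dense open $\T^\circ\subseteq\T_N^I$ over which $\G$ has a hull $\E$, and $\E/t\G$ varies in an algebraic family.

Given an arc, reglue it along some $q_v$ by $1+\sum c_j\theta_j$, where the polar parts $\theta_j$ span $H^1(\X_K,\mathcal{E}nd\,\G_K)$. This family over $R[[c]]$ is versal for $\G_K$, and $\U$ is dense in the stack of bundles on $\X_K$. So some choice of $c_j\in tR$ gives an arc with generic fiber in $\U$. For some $m$, its $R/t^m$-point does not factor through the reduced complement of $\U$. This is an open condition on truncations, so it holds on a dense open set.

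By Lemma \ref{L:null}(iii), whether $\G$ has a hull $\E\subseteq t^{-m}\G$ with a given Hilbert polynomial of $\E/\G$ depends only on $\G/t^{m+1}\G$. Using the Quot scheme, we see that this condition is constructible. There are countably many such conditions, and a very general arc satisfies one of them. As $k$ is uncountable, one of them holds on a dense set. The hull is unique and the characteristic is zero, so over a dense open set it defines a section of the Quot scheme.

\smallskip
Now fix $v$. At the generic point of $X_v$, choose a basis $e_1,\dots,e_r$ of $\G_v$ such that $\E$ has a basis $t^{w_j}e_j$. If $v\in I$, we also require that $e_1,\dots,e_{a_v}$ reduce to a basis of $A_v$. Such a basis exists because a vertex and an edge of the building of $\mathrm{GL}_r$ lie in a common apartment. We have $w_j\leq0$, and after shrinking $\T^\circ$ the $w_j$ are constant on it. The \emph{blocks} are $\{1,\dots,a_v\}$ and its complement if $v\in I$, and the whole set $\{1,\dots,r\}$ otherwise.

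\smallskip
\underline{Step II:} $w_j$ is constant on each block.

Suppose that $w_i<w_j$ with $i,j$ in one block. Then $r\geq2$, so $X_v$ has positive genus. The vectors $e_l$ with $w_l\leq w_i$ span a subbundle $T\subseteq\ov{\G_v}$ that depends only on $\G$ and $\E$. After shrinking, $\det T$ is a morphism from $\T^\circ$ to the Picard scheme of $X_v$. By unirationality it is constant on the fibers of the determinant map.

Take a point of $\T^\circ$. Modulo $t^N$, the basis $e_1,\dots,e_r$ extends to an open subset of $X_v$ avoiding the nodes. Fix $p_0$ in this subset and let $p$ vary in it. In both $\G$ and $\E$, twist the line spanned by $e_i$ by $\cO(p-p_0)$, and the line spanned by $e_j$ by $\cO(p_0-p)$. This does not change $\det\ov{\G_v}$ or $\det A_v$. For $p$ near $p_0$ the modified arc lies in $\T^\circ$, and by Lemma \ref{L:null}(iii) its hull is the modified $\E$. But $\det T$ has been twisted by $\cO(p-p_0)$, which is not constant. This is a contradiction.

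\smallskip
\underline{Step III:} If $v\in I$ and $w_A,w_B$ are the values on the two blocks, then $w_B-w_A\in\{0,1\}$.

Suppose first that $w_B<w_A$. Choose a smooth morphism $P\to\T^\circ$ from a variety, over which the basis exists in a family near a point $p\in X_v$. Let $\theta$ be a matrix of polar parts at $p$ that sends the first block to the second. Then $1+\theta$ preserves both $\G$ and $\E$ over the punctured disc, so we can reglue both by it. Forgetting $A_v$, we get a morphism
\[
P\times\Theta\longrightarrow\T_N^{I\setminus v}
\]
for any finite-dimensional space $\Theta$ of such matrices. Near $P\times\{0\}$, the hull of the reglued arc is the reglued $\E$, again by Lemma \ref{L:null}(iii).

The cokernel of the differential of $\T^I_N\to\T_N^{I\setminus v}$ is $H^1$ of a twist of $\mathcal{H}om(A_v,\ov{\G_v}/A_v)$. This group is spanned by polar parts at $p$. So for large $\Theta$ the above morphism is smooth at a point of $P\times\{0\}$. Hence the hull of a general $(I\setminus v)$-arc has two distinct exponents at $v$. This contradicts Step II for $I\setminus v$.

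Suppose next that $w_B>w_A+1$. Replace $\G_v$ by its modification with basis $t^{-1}e_j$ on the first block and $e_j$ on the second, and change $y$ accordingly. The reduction of this modification has $\ov{\G_v}/A_v$ as a subbundle. The operation is a bijection onto the arcs with the roles of $A$ and $B$ exchanged at $v$. It shifts truncation levels by at most one, so it preserves generality. The new model lies between $\G$ and $\E$, so its hull is $\E$. The new exponents are $w_A+1<w_B$, which is the case just excluded with the roles exchanged.

\smallskip
Finally, let $I$ consist of all components with $0<a_v<r$. The exponents define $w\in\ZZ^\sV$. By Steps II and III, $\ov\E\in\U$ is a test sheaf with nodal coordinates $y_h+\delta w_h/M$ and state $1+\delta w_h\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of (T3) and (T4)]
Let $\ell\in\ZZ_{>0}^\sE$ be equal to $M$ on the nodal edges. Let $\C(\ell)$ be the set of $u\in\ZZ^\sE$ with $(u_h/\ell_h)_h\in\C$. We claim that
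\begin{equation}\label{E:len}
\C(\ell)+\delta\ZZ^\sV=\ZZ^\sE .
\end{equation}
The vertical edges are pairwise disjoint, so every class modulo $\delta\ZZ^\sV$ has a representative with vertical coordinates $1$. Hence, when all vertical lengths are $1$, the claim is Proposition \ref{P:gen}.

Assume \eqref{E:len} for $\ell$, and let $\ell'$ be obtained by adding one to the length of a vertical edge $h$. Write $h$ also for the corresponding basis vector. Given $y\in\ZZ^\sE$, choose $u,u'\in\C(\ell)$ congruent to $y$ and to $y-h$. If $u_h<\ell_h$, then $u\in\C(\ell')$. If $u'_h>0$, then $u'+h\in\C(\ell')$.

Otherwise $u_h=\ell_h$, $u'_h=0$ and $u-u'=h+\delta w$ with $\delta w_h\geq0$. Apply (T1) to the corresponding points of $\C$ and to $w/M$. It allows us to move all coordinates of $u'$ other than the $h$-th to those of $u$. So $u$ stays in $\C(\ell)$ when $u_h$ is replaced by $0$. By the definition of $\C$, the same holds for every intermediate value of $u_h$. Hence $u\in\C(\ell')$, and \eqref{E:len} follows by induction.

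Taking all lengths equal to $M$ shows that $\C+\im\delta$ contains all rational vectors. It is closed by (T2), which proves (T3).

For (T4), take $M=1$ and vertical lengths $2L$. Let $y$ be $0$ on the nodal edges and $L$ on the vertical ones, and choose $w$ with $y+\delta w\in\C(\ell)$. Use the state $1$ where $\delta w_h\geq0$ and the state $0$ elsewhere. Each set $\{w\geq c\}$ is closed for this state, so \eqref{E:chi} bounds the nodal coordinates of $\delta w$ independently of $L$. Since the nodal edges connect $H$, its vertical coordinates are bounded too. Now take $L$ large.
\end{proof}

\section{The classification}\label{S:class}

We first draw three combinatorial consequences from Theorem \ref{T:tile}, keeping its notation, and then prove Theorem \ref{T:A}.

\subsection{Changing the edge lengths}

Let $\C_x$ be the tangent cone of $\C$ at $x$. It is a finite union of faces of coordinate orthants, so positive diagonal matrices preserve it.

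\begin{lemma}\label{L:loc}
For $x\in\C$ and $y\in\RR^\sE$, the cone $\C_x$ meets $y+\im\delta$. It does so in a vector of norm at most $c|y|$, where $c$ depends only on $H$.
\end{lemma}

\begin{proof}
By (T3), choose $u_\varepsilon=x+\varepsilon y+\delta w_\varepsilon\in\C$. By (T2), $\delta w_\varepsilon$ tends to some $\delta w$ along a sequence $\varepsilon\to0$, and $x':=x+\delta w$ lies in $\C$. Apply (T1) to $x'$, $x$ and $-w$. For $0<\varepsilon\ll\eta\ll1$, it shows that $u_\varepsilon-(1-\eta)\delta w\in\C$. This point is close to $x$, which proves the first assertion. The bound holds because $\C_x$ is one of finitely many finite unions of polyhedral cones.
\end{proof}

\begin{lemma}\label{L:sign}
Let $x,x'\in\C$. If the coordinates of $x'-x$ have the same signs as those of some $\delta w$, then $x$ and $x'$ lie in a common closed cell of $\C$.
\end{lemma}

\begin{proof}
The hypothesis says that $x'\in x+D\im\delta$ for a positive diagonal matrix $D$. For $D=1$ the lemma follows from (T1).

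Suppose first that $x$ is in the relative interior of a maximal closed cell $\Gamma$. Let $\mathcal D$ be the set of $D$ such that $x+D\im\delta$ meets $\C\setminus\Gamma$. We know that $1\notin\mathcal D$. We show that $\mathcal D$ is open and closed, hence empty.

Let $u=x+D\delta w\in\C\setminus\Gamma$ and let $D'$ be near $D$. Apply Lemma \ref{L:loc} at $u$ to the small vector $(D')^{-1}(D'-D)\delta w$, and multiply the result by $D'$. We get a point of $\C$ near $u$ that lies in $x+D'\im\delta$. So $\mathcal D$ is open.

Let $D_j\to D$ and $u_j\in(x+D_j\im\delta)\cap(\C\setminus\Gamma)$. By (T2) we may assume that $u_j\to u\in x+D\im\delta$. Suppose that $u\in\Gamma$. For large $j$, the vectors $x-u$ and $u_j-u$ lie in $\C_u$. For small $\varepsilon>0$, the points
\[
u+\varepsilon D_j^{-1}(x-u),\qquad u+\varepsilon D_j^{-1}(u_j-u)
\]
then lie in $\C$ and differ by an element of $\im\delta$. The first is in the relative interior of $\Gamma$. The second is in the same open cell as $u_j$, hence not in $\Gamma$. This contradicts the case $D=1$. So $u\notin\Gamma$, and $\mathcal D$ is closed.

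For arbitrary $x$, choose a maximal cell $\Gamma$ containing it and relative interior points $x_j\to x$ of $\Gamma$. By Lemma \ref{L:loc} there are $x'_j\to x'$ in $\C$ with $x'_j-x_j\in D\im\delta$. We have shown that $x'_j\in\Gamma$, so $x'\in\Gamma$.
\end{proof}

Let $\mathsf T\subseteq\sE$ be the union of a spanning tree on $A$ and a spanning tree on $B$.

\begin{lemma}\label{L:tree}
Let $\Omega$ be a connected component of an open subset of $\C$ defined by strict bounds on the cut coordinates. Assume that on $\Omega$ the vertical coordinates are all positive, or all less than $1$. Then some point of $\Omega$ has at most one integral coordinate outside $\mathsf T$, and such a coordinate belongs to a cut edge.
\end{lemma}

\begin{proof}
By symmetry we may assume that the vertical coordinates are positive. Choose $x\in\Omega$ for which the set $I$ of edges $h\notin\mathsf T$ with $x_h\in\ZZ$ is minimal. We must show that $\mathsf T\cup I$ supports no non-zero cycle $\zeta$. Suppose that it does.

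The set $\Omega_0$ of points of $\Omega$ that agree with $x$ outside $\mathsf T$ is closed. It is also bounded, by \eqref{E:chi} in state $1$, applied to the sets $W\subseteq A$ and $W\supseteq A$. Let $u\in\Omega_0$ maximize $\langle\zeta,u\rangle$. By Lemma \ref{L:loc}, some vector $e=\zeta+\delta w$ lies in $\C_u$. By minimality of $I$, it vanishes on $I$. Let $e'$ be its restriction to $\mathsf T$. Then $u+\varepsilon e'\in\Omega_0$ for small $\varepsilon>0$, and
\[
\langle\zeta,e'\rangle=\langle\zeta,e\rangle=|\zeta|^2>0 .
\]
This contradicts the choice of $u$.
\end{proof}

\subsection{The V-function of a compactification}

For the rest of this section, assume that $r=1$ or $S\subseteq\Mbar^+$, and let $\U$ be a modular compactification over $S$. For any $X\in S$ and any biconnected $a$, put
\[
\tau(a):=\max\{\chi(F): F\subseteq E,\ (X,E)\in\U,\ \rk F=a\},\qquad \sigma(a):=\chi-\tau(a^c).
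\]

\begin{proposition}\label{P:key}
The function $\tau$ is compatible with specializations, and $\tau(a)+\tau(a^c)\in\{\chi-1,\chi\}$. If the sum is $\chi$, then every subsheaf attaining $\tau(a)$ is null.
\end{proposition}

\begin{proof}
Under specialization, $\tau(a)$ cannot decrease, by (V1) and the properness of Quot schemes. It cannot increase, by Lemma \ref{L:def} and the openness of $\U$.

We may therefore smooth all the nodes at which $a$ does not jump. By Lemma \ref{L:def} and (V2), it is enough to prove the last assertion for nested pairs, and both $\tau(a)$ and $\tau(a^c)$ are attained by nested pairs. The components of $X$ are now smooth, and of positive genus unless $r=1$. So Theorem \ref{T:tile} applies.

\smallskip
\underline{Case I:} $X$ is smooth.

Here $H$ is a single vertical edge. For each value $m$ of $\chi(A_v)$ we have a complex $\C_m\subseteq[0,1]$, which is non-empty by (T3). For $m=\tau(a)+1$ it does not contain $1$, so it contains $0$. This gives $\tau(a)+\tau(a^c)\geq\chi-1$.

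Suppose that $m:=\chi-\tau(a^c)\leq\tau(a)$, and let $F\subseteq E$ attain $\tau(a)$. Choose $F_1\subseteq F$ of the same rank with $\chi(F_1)=m$. The sheaf $E/F_1$ deforms to a vector bundle, and the extension class deforms with it because $\operatorname{Ext}^2$ vanishes. So $F_1\subseteq E$ deforms to a subbundle, and $\C_m=[0,1]$. By (T1) and (V2), $F_1$ is null. It is then saturated, so $F=F_1$ and $m=\tau(a)$.

\smallskip
\underline{Case II:} $X$ is singular.

Now there is a nodal cut edge, so the nodal edges connect $H$. By (T4) and Lemma \ref{L:tree}, some $u\in\C$ has all vertical coordinates in $(0,1)$ and at most one integral cut coordinate. Both $(u,1)$ and $(u,0)$ are admitted. Formula \eqref{E:chi}, for $A$ in the first and for $B$ in the second, gives $\tau(a)+\tau(a^c)\geq\chi-1$.

Suppose that $\tau(a)+\tau(a^c)\geq\chi$. Let $F\subseteq E$ and $F'\subseteq E'$ be nested pairs attaining $\tau(a)$ and $\tau(a^c)$. Choose frames adapted to them. Since the nodal edges connect $H$, (G3) lets us adjust the degrees to the prescribed ones. We can then write $F={}_AG_\Xi(x,1)$ and $F'={}_BG_{\Xi'}(x',0)$ for integral points $x,x'\in\C$, with vertical coordinates $1$ and $0$ respectively. By \eqref{E:chi},
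\begin{equation}\label{E:gap}
\sum_{h\text{ cut}}(x_h-x'_h-1)=\tau(a)+\tau(a^c)-\chi\geq0 .
\end{equation}

Let $\Omega$ be the connected component of $x$ in the subset of $\C$ where $u_h>x_h-1$ for all cut edges. By maximality of $\tau(a)$, we have $u_h\leq x_h$ on $\Omega$ for all cut edges. Apply Lemma \ref{L:tree} and round the cut coordinates up. We get $u\in\Omega$ that agrees with $x$ on the cut edges and is non-integral on all other edges outside $\mathsf T$. In the same way we get $u'\in\C$ from $x'$.

An integral cycle on the nodal edges can be prescribed freely outside $\mathsf T$, provided that its cut coordinates sum to zero. By \eqref{E:gap}, after translating $u'$ by such a cycle we may assume the following:
\begin{itemize}
\item $u_h-u'_h\geq1$ on every cut edge;
\item on every other edge outside $\mathsf T$, the numbers $u_h$ and $u'_h$ lie in the same open unit interval.
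\end{itemize}
Choose $w$ with $\delta w=u-u'$ on $\mathsf T$ and $\delta w>0$ on the cut edges. Move the remaining coordinates of $u'$ within their intervals, so that $u-u'$ has the signs of $\delta w$. By Lemma \ref{L:sign}, $u$ and $u'$ lie in a common cell. Hence $u_h-u'_h=1$ on every cut edge, and \eqref{E:gap} is zero.

It remains to show that $F$ is null. For $y\in\Omega$, let $y^\flat$ be obtained by replacing each cut coordinate by $x_h-\frac12$. The set of $y\in\Omega$ with $y^\flat\in\C$ is closed in $\Omega$ and contains $u$. It is open by (T1), applied to $y$ and $y-\varepsilon\,\delta1_A$. So it contains $x$, and the last part of (T1) shows that $F$ is null.
\end{proof}

We do not yet know that $\sigma$ is a V-function. Still, its inequalities define a set $\U(\sigma)$ of sheaves, and $\U\subseteq\U(\sigma)$.

\begin{lemma}\label{L:emb}
If $G\in\TF$ embeds in a finite direct sum of sheaves $G_i\in\U(\sigma)$, then $G\in\U$.
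\end{lemma}

\begin{proof}
We first show that for $E\in\U$ the kernel of any map $E\to G_i$ is null. Let $I$ be a component of the image. Let $F_j$ be the components of $\ker(E\to I)$, of multiranks $c_j$. Then
\[
\sum_j\sigma(c_j)\leq\chi(G_i/I)=\sum_j\chi(F_j)\leq\sum_j\tau(c_j).
\]
By Proposition \ref{P:key} we have $\tau\leq\sigma$. So equality holds throughout, and each $F_j$ is null. The claim follows from Lemma \ref{L:null}(i). By the same lemma, the kernel of any map $E\to G$ is null.

Since $\U$ is dense, $G$ is the special fiber of a model $\G$ with generic fiber in $\U$. After extending $R$, there is a $\U$-model $\E\subseteq\G$, and we choose it maximal. The kernel of $\ov\E\to G$ is null, so its preimage $\E'\subseteq\E$ is a $\U$-model. We have $\E\subseteq t^{-1}\E'\subseteq\G$, so by maximality the kernel is zero. As $\ov\E$ and $G$ have the same multirank and Euler characteristic, $G=\ov\E\in\U$.
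\end{proof}

\begin{theorem}\label{T:class}
Assume that $r=1$ or $S\subseteq\Mbar^+$. Then $\sigma\mapsto\U(\sigma)$ is an anti-isomorphism from $\Sigma_S^{r,\chi}$ to the poset of modular compactifications over $S$. Moreover, $\U(\sigma)$ is fine exactly when $\sigma$ is general.
\end{theorem}

\begin{proof}
Under the assumption, $r=1$ or $g\geq1$, so semistable bundles exist on smooth curves. The map is therefore well defined by Theorem \ref{T:exist}.

Let $\U$ be a modular compactification, with $\sigma$ and $\tau$ as above. Lemma \ref{L:emb} gives $\U=\U(\sigma)$. By Proposition \ref{P:key}, only \eqref{E:tri} is needed to see that $\sigma$ is a V-function. Suppose that $a_1+a_2+a_3=r$ and $\sum\tau(a_i)\geq\chi$. Choose subsheaves $F_i$ of members of $\U$ with $\rk F_i=a_i$ and $\sum\chi(F_i)=\chi$. By Lemma \ref{L:emb}, $F_1\oplus F_2\oplus F_3\in\U$. Hence $\sigma(a_i)\leq\chi(F_i)\leq\tau(a_i)$, so the $a_i$ are degenerate and $\sum\tau(a_i)=\chi$. This is the left half of \eqref{E:tri}. For the right half, apply the same argument to the compactification $\{\mathcal{H}om(E,\omega_X):E\in\U\}$, which has characteristic $-\chi$ and whose function $\tau$ is $-\sigma$. So the map is surjective.

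Now let $\U=\U(\sigma')$ for a V-function $\sigma'$, with associated function $\tau'$. Then $\tau\leq\tau'$ and $\tau(a)+\tau(a^c)\geq\chi-1$. If $a$ is not degenerate for $\sigma'$, this forces $\tau(a)=\tau'(a)$. If $a$ is degenerate, then $\tau=\tau'$ on one of $a,a^c$, and hence on both by Lemma \ref{L:F}(ii). So $\sigma'=\sigma$, and the map is injective. Both the map and its inverse reverse the order.

If some $a$ is degenerate, then $\U(\sigma)$ contains a decomposable sheaf by Proposition \ref{P:key}. If $\sigma$ is general, Lemma \ref{L:F}(iii) shows that a non-zero endomorphism of a sheaf of $\U(\sigma)$ has image of multirank $r$. It is then invertible, so the sheaf is simple.
\end{proof}

\section{Curves with rational components}\label{S:rat}

In this section we prove Theorem \ref{T:C}. We find a wall whose strictly semistable locus has two connected components with the same numerical invariants, and cross it in opposite directions along them.

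A real line bundle $\beta\,\omega(\sum p_i)+\sum\alpha_ip_i$ on the universal curve, with degree $\phi_v$ on $X_v$, defines $\phi(b):=\sum b_v\phi_v$. A pure sheaf $F$ with $\chi(F)=\phi(\rk F)$ is \emph{$\phi$-semistable} if $\chi(F_1)\leq\phi(\rk F_1)$ for all $0\neq F_1\subsetneq F$, and \emph{$\phi$-stable} if these inequalities are strict. If $\phi(r)=\chi$, then $\lceil\phi\rceil$ is a V-function. By \eqref{E:rho}, $\U(\lceil\phi\rceil)$ consists of the $\phi$-semistable sheaves.

\begin{proof}[Proof of Theorem \ref{T:C}]
Let $X$ have eight smooth components: $P_1,P_2$ of genus $0$; $C_1,C_2,L_1,L_2$ of genus $1$; $Y$ of genus $2$; and $Z$ of genus $g-10$. The $P_i$ are unmarked, and every other component carries a marked point. There are eleven nodes, joining the pairs
\[
P_iC_j,\quad P_iL_i,\quad L_1Y,\quad ZC_j,\quad ZL_i\qquad(i,j=1,2).
\]
Let $a$ be $2$ on the $P_i$, $1$ on the $C_j$ and $L_i$, $r$ on $Y$, and $0$ on $Z$.

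\smallskip
\underline{Step I:} Two stable sheaves of multirank $a$.

Take $\cO^{\oplus2}$ on each $P_i$, line bundles of Euler characteristic $2$ on $C_1$ and $1$ on $C_2$, any line bundles on the $L_i$, and a stable bundle of rank $r$ and Euler characteristic $0$ on $Y$. On both branches of each node not on $Z$, choose a non-zero linear form on the fiber. Take the three forms on $P_i$ pairwise independent. Let $F$ be the sheaf of sections on which the two forms at each of these nodes agree, and put $m:=\chi(F)$.

Give the two forms the weights $(\frac14,\frac34)$ at $P_iC_1$, $(\frac34,\frac14)$ at $P_iC_2$ and $P_iL_i$, and $(\frac12,\frac12)$ at $L_1Y$. For a subbundle $N$ on one component, let $\chi'(N)$ be $\chi(N)$ minus the weights of the forms that do not vanish on $N$. Each of our bundles is stable for the slope $\chi'/\rk$. Indeed, on $P_i$ the slope is $\frac18$ and every line subbundle has $\chi'\leq0$. On $Y$ the slope is $-\frac1{2r}$ and every proper non-zero subbundle has $\chi'\leq-1$. On both $C_j$ the slope is $\frac12$.

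Choose $\phi$ with these slopes as degrees, so that $\beta=\frac18$, and fix its degree on $Z$ by requiring $\phi(r)=\chi$. Then $\phi(a)=m$. If a saturated subsheaf $0\neq F_1\subsetneq F$ generates the subbundles $N_v$, then
\[
\chi(F_1)\leq\sum_v\chi'(N_v)\leq\phi(\rk F_1).
\]
The second inequality is strict unless each $N_v$ is zero or the whole bundle. In that case the first is strict, because the support of $a$ is connected. So $F$ is $\phi$-stable. Exchanging the roles of $C_1$ and $C_2$ gives a second $\phi$-stable sheaf $F'$ with the same multirank and Euler characteristic.

\smallskip
\underline{Step II:} The wall.

Perturb $\phi$ so that it is very general subject to $\phi(r)=\chi$ and $\phi(a)=m$. Then $F$ and $F'$ remain stable. For a multirank $b$ on any curve of $\Mbar$, let $\iota(b)$ record the values of $b$ at the marked points and the number $\sum b_v\deg_{X_v}\omega(\sum p_i)$.

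If $\phi(b)\in\ZZ$, then $\iota(b)=s\,\iota(a)+s'\iota(1)$ for rational $s,s'$. The marked points of $Z$ and $C_1$ show that $s,s'\in\ZZ$ and $0\leq s'\leq r$. Since $\phi(b)=sm+s'\chi/r$ and $\gcd(r,\chi)=1$, we get $s'\in\{0,r\}$. A marked point of $Y$ gives $0\leq sr+s'\leq r$. Hence $b=0$, or $b=r$, or $\iota(b)\in\{\iota(a),\iota(a^c)\}$. So every strictly $\phi$-semistable sheaf of $\TF$ has exactly two stable factors, one of type $\iota(a)$ and one of type $\iota(a^c)$.

There is a $\phi$-semistable sheaf $Q$ on $X$ of multirank $a^c$. To construct it, take a connected \'etale cover of degree $a^c_v$ of each of $C_j$, $L_i$, $Z$, and take $r-2$ copies of each $P_i$. Glue them over the nodes into a tree, attaching the copies of the $P_i$ to the cover of $C_1$ and the other covers to that of $Z$. On this connected curve there is a rank one sheaf that is semistable for the pull-back of $\phi$ \cite{OS}. Let $Q$ be its push-forward. By adding trivial sheets and further gluings, the tree extends to a finite \'etale cover of $X$. On a Galois closure, $Q$ pulls back to a direct sum of \'etale pull-backs of the semistable sheaf. \'Etale pull-back preserves and reflects semistability, by the uniqueness of the smallest subsheaf maximizing $\chi-\phi$. So $Q$ is semistable.

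Let $\U_0:=\U(\lceil\phi\rceil)$, with good moduli space $M_0$. Let $\mathcal Z$ be the stack of pairs $G\subseteq E$ with $E\in\U_0$, $\iota(\rk G)=\iota(a)$ and $\chi(G)=m$. It is proper over $\U_0$, and every such $G$ is stable. Let $\mathcal Z_1$ be the connected component of $F\subseteq F\oplus Q$.

\smallskip
\underline{Step III:} The pair $F'\subseteq F'\oplus Q$ does not lie in $\mathcal Z_1$.

A node at which $\rk G$ jumps persists in any flat family. So on every curve of $\mathcal Z_1$, the maximal connected subcurves on which $\rk G$ is constant form the same configuration as on $X$, and we give them the same names. The $P_i$ are stable of genus zero with three special points, hence smooth.

We claim that $G$ does not split at any of the three nodes of $P_i$. A splitting at $P_iL_i$ would decompose $G$, because this node separates its support. Suppose that $G$ splits at $P_iC_j$. Then its rank two bundle on $P_i\cong\PP^1$ is glued by at most two linear forms. It is therefore a sum of two line bundles such that each form vanishes on one of them. One summand is glued to neither $C_1$ nor $C_2$. Together with anything glued to it at $L_i$, it is a proper direct summand of $G$. This contradicts stability.

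Let $G_1$ be the largest subsheaf of $G$ supported on $C_1$, and $G_2$ the largest pure quotient supported on $C_1$. By the claim, $\chi(G_2)-\chi(G_1)=2$. Under specialization $\chi(G_1)$ can only increase and $\chi(G_2)$ can only decrease. So $\chi(G_2)$ is constant on $\mathcal Z_1$. It equals $2$ for $F$ and $1$ for $F'$.

\smallskip
\underline{Step IV:} The compactification.

A pair $G\subseteq E$ specializes in $\mathcal Z$ to $G\subseteq G\oplus E/G$, and the latter is determined by the image of $E$ in $M_0$. So the images $\Delta_1,\Delta_2\subseteq M_0$ of $\mathcal Z_1$ and of its complement are disjoint. They are closed, and their union is the strictly semistable locus.

Perturb $\phi$ slightly, keeping $\phi(r)=\chi$, so that $\phi(a)>m$ or $\phi(a)<m$. This gives fine compactifications $\U_+,\U_-\subseteq\U_0$, which agree over the stable locus. Their moduli spaces are proper over $M_0$ and dominate it, hence surject onto it. Let $\U$ be equal to $\U_+$ over $M_0\setminus\Delta_2$ and to $\U_-$ over $M_0\setminus\Delta_1$. The moduli spaces glue to a space proper over $M_0$, so $\U$ is a fine modular compactification.

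Over the point $[F\oplus Q]\in\Delta_1$, the stack $\U$ contains a sheaf with subsheaf $F$. Over the point $[F'\oplus Q]\in\Delta_2$, it contains a sheaf with subsheaf $Q$. If $\U$ were equal to $\U(\sigma)$, then $F$ and $Q$ would lie in the class $\F$ of $\sigma$. By Lemma \ref{L:F}(i) we would get $F\oplus Q\in\U$, contradicting the fact that $\U$ is fine.
\end{proof}

\end{document}
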